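\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Remark}{Remark}[subsection]
\newtheorem{Example}{Example}[subsection]
\def\Proof{\par\noindent{\bf Proof: }}
\def\Done{\hfill\rule{0.5em}{0.5em}\par\medskip}
\def\VH{\mathbf{H}}
\def\VS{\mathbf{S}}
\def\VF{\mathbf{F}}
\def\VG{\mathbf{G}}
\def\BB{\mathbb{B}}
\def\UI{\mathbf{[0,1]}}
\def\Fix{\mathsf{Fix}}
\def\Sub{\mathsf{Sub}}
\def\im{\mathsf{im}}
\def\id{\mathsf{id}}
\def\osum{\mathbin{\frown}}
\def\up{{\uparrow}}

\title{On Relative Double Negation in Hoops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arthan and Oliva proved that double negation is an endomorphism of every
bounded hoop. We show that this is one instance of a theorem that needs no
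bound. For every element $a$ of every hoop, the mapping
$\delta_a(x) = (a\to x)+((x\to a)\to a)$ is an endomorphism, and
$\delta_{a+b}=\delta_a\circ\delta_b$. Double negation is $\delta_1$.
The theorem is best possible in two respects: it holds in no pocrim other than
a hoop, and the finite joins of these mappings are the only endomorphisms that
can be defined uniformly by a term with parameters. It implies that every
finitely generated hoop retracts onto its Wajsberg replica. We also prove that
the equational theory of hoops is PSPACE-complete, while its $n$-variable
fragment is in P for $n=1$ and is coNP-complete for each $n\ge2$.
\end{abstract}

\section{Introduction}

Hoops are the models of a logic that is contained both in intuitionistic logic
and in {\L}ukasiewicz logic. Arthan and Oliva \cite[Theorem 5.1.1]{AO} showed
that in a bounded hoop the mapping $x\mapsto\lnot\lnot x$ is a homomorphism
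whose image is isomorphic to the largest involutive quotient of the hoop. This
is why the usual negative translations agree over intuitionistic
{\L}ukasiewicz logic; see also \cite{AO2,AO3}. The theorem appears to depend on
{\it ex falso quodlibet}, since it fails if we just replace falsehood by an
arbitrary element $a$. We show here that a single correcting summand, $a\to x$,
removes this dependence, and we determine how far the resulting theorem can be
taken.

Section~\ref{sec:background} fixes notation and recalls the structure theory
that we need. As in \cite{AO}, we write conjunction as $+$, truth as $0$ and
falsehood as $1$.

In Section~\ref{sec:rdn} we prove our main result, Theorem~\ref{thm:main}:
a pocrim is a hoop iff
\[
a\mapsto\delta_a,\qquad\mbox{where }\ \delta_a(x)=(a\to x)+((x\to a)\to a),
\]
is a homomorphism from its additive monoid to its monoid of endomorphisms.
The proof is short and elementary. We deduce that every hoop with a strong unit
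retracts onto its largest Wajsberg quotient. The theorem of \cite{AO} is the
case where the unit is $1$.

The other closely related result is the theorem of Ferreirim \cite{Fe} and
Veroff and Spinks \cite{VS} that $x\mapsto e\to x$ is a homomorphism when $e$
is idempotent. Aglian\`o and Ugolini \cite{AU} construct further endomorphisms
from a bound, an idempotent and a two-valued homomorphism. Giustarini \cite{Gi}
studies particular varieties of hoops in which a unary term gives a retraction
onto a Wajsberg subhoop. Theorem~\ref{thm:main} places no condition on the hoop
or on $a$. In an idempotent hoop, $\delta_a(x)$ reduces to
$(x\leftrightarrow a)\leftrightarrow a$. This retraction is familiar from the
theory of equivalential algebras that began with \cite{KW}, and we claim no
novelty for that case.

In Section~\ref{sec:definable} we show that there are no more theorems of this
kind. A term $t(x,\bar y)$ defines an endomorphism of every hoop for every value
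of $\bar y$ iff it is equal to a finite join of terms $\delta_{s(\bar y)}(x)$.
The same holds for bounded hoops. Buss, Casta\~no and D\'{\i}az Varela
\cite{BCD} have studied a related question, concerning unary terms that define
nuclei on BL-algebras.

Section~\ref{sec:identities} uses the same tools to answer two questions about
the decision problem that come from \cite[Section 6]{AO}. Bova and Montagna
\cite{BM} proved that the quasi-equational theory of commutative GBL-algebras
is PSPACE-complete and conjectured the same for the equational theory. We prove
that even the identities of hoops are PSPACE-hard\footnote{A remark in
\cite{AO3} describes this problem as PSPACE-complete with a reference to
\cite{BM}, but the lower bound of \cite{BM} is for quasi-identities.}.
The general lower bound of Hor\v{c}\'{\i}k and Terui \cite{HT} can be applied to
GBL-algebras, but it relies on disjunction, which hoops lack. Arthan and Oliva
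also suggested that fixing the number of variables might make the problem
easier. We find its complexity for every fixed number of variables.

\section{Background}\label{sec:background}

\subsection{Pocrims and Hoops}

A {\em pocrim} is a commutative monoid $(P;0,+)$ with a further operation $\to$
subject to two conditions. First, the relation $x\ge y$ defined by $x\to y=0$
is a partial order that is compatible with $+$ and has least element $0$.
Second, $x+y\ge z$ iff $x\ge y\to z$. The operation $\to$ is then antimonotonic
in its first argument and monotonic in its second, $0\to x=x$, and the
following standard laws hold. We often use them without comment.
\begin{gather*}
(x+y)\to z=x\to(y\to z)=y\to(x\to z),\\
x\to y\le y,\qquad (x\to y)\to y\le x,\qquad x\to(x+y)\le y,\\
((x\to y)\to y)\to y=x\to y.
\end{gather*}
A {\em hoop} is a pocrim in which the operation $x\sqcup y=x+(x\to y)$ is
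commutative. In that case $x\sqcup y$ is the join of $x$ and $y$. By
\cite[Lemma 2.2.1]{AO}, a pocrim is a hoop iff it satisfies
\[
\mbox{if $x\le y$, then $y=x+(x\to y)$.}\tag{D}
\]
A hoop is {\em idempotent} if it satisfies $x+x=x$ and {\em Wajsberg} if it
satisfies $(x\to y)\to y=(y\to x)\to x$. It is {\em bounded} if it has a
greatest element $1$, and we then put $\lnot x=x\to1$. A statement about
``(bounded) hoops'' has two readings. In the bounded one, $1$ may occur in
terms and must be preserved by homomorphisms.

An {\em ideal} of a hoop is a downwards closed submonoid. Ideals $I$ correspond
to congruences, with $x\equiv_I y$ iff $x\to y\in I$ and $y\to x\in I$.

The unit interval, with operations $\min(x+y,1)$ and $x\to y=\max(y-x,0)$, is a
simple Wajsberg hoop $\UI$. We write $\BB$ for its subhoop $\{0,1\}$. The
{\em ordinal sum} $\VS\osum\VF$ of two hoops is their union, with only $0$ in
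common, where $s+f=s\to f=f$ and $f\to s=0$ for $s\in S$ and $0\ne f\in F$. It
is a hoop with $\VS$ and $\VF$ as subhoops. We quote the following from Blok
and Ferreirim \cite{BF}. It is not used in Section~\ref{sec:rdn}.

\begin{Theorem}\label{thm:bf}
(i) Every subdirectly irreducible hoop has the form $\VS\osum\VF$, where $\VS$
is a non-trivial totally ordered Wajsberg hoop.
(ii) Every finite partial subalgebra of a hoop embeds in a finite hoop.
\end{Theorem}

\subsection{Forest Hoops}

The hoops of this section are instances of the poset products of Jipsen and
Montagna \cite{JM}, which are also the basis of \cite{BM}.

A {\em forest} is a finite poset in which the predecessors of each point form a
chain. A {\em tree} is a forest with a least point, its {\em root}. We write
$\up w$ for $\{v\mid v\ge w\}$. The words ``above'' and ``below'' are always
meant strictly. For a forest $W$, let $\VH(W)$ consist of the functions
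$f:W\to[0,1]$ such that, for each $w$, either $f$ vanishes above $w$ or
$f(w)=1$. The operation $+$ is computed pointwise in $\UI$, and
\[
(f\to g)(w)=\begin{cases}
1&\mbox{if $g(v)>f(v)$ for some $v>w$,}\\
\max(g(w)-f(w),0)&\mbox{otherwise.}
\end{cases}
\]
Disjoint unions of forests give direct products. If $W$ is a tree with root $r$,
then
\begin{equation}\label{eq:tree}
\VH(W)=\VS\osum\VF,\qquad \VS\cong\UI,\qquad\VF\cong\VH(W\setminus\{r\}),
\end{equation}
where $S$ comprises the functions that vanish above $r$ and $F$ comprises $0$
and all the other functions. By induction, every $\VH(W)$ is a bounded hoop.
Its order, joins and meets are pointwise. Restriction to an upwards closed
subset of $W$ is a homomorphism.

\begin{Lemma}\label{lma:complete}
An identity holds in all (bounded) hoops iff it holds in every $\VH(W)$.
\end{Lemma}
\Proof
By Theorem~\ref{thm:bf}(ii), an identity that fails in some hoop fails in a
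finite one. In the bounded case, include $0$ and $1$ in the partial subalgebra.
The image of $1$ is then an idempotent $e$, and we pass to the subhoop
$\{x\mid x\le e\}$.

It remains to embed each finite hoop in some $\VH(W)$, preserving the greatest
element. We use induction on size, taking $W=\emptyset$ for the trivial hoop.
For a subdirect product of smaller hoops, take a disjoint union. Otherwise the
hoop is $\VS\osum\VF$ as in Theorem~\ref{thm:bf}(i). Here $\VF$ is smaller and
$\VS$ is a finite MV-chain, which embeds in $\UI$, so (\ref{eq:tree}) applies.
\Done

Let $t$ be a term in $x_1,\ldots,x_n$. We write $|t|$ for its length and
$\Sub(t)$ for its set of subterms. Given $\alpha\in H(W)^n$ and $w\in W$, the
{\em pattern} of $\alpha$ at $w$ is the set of $u\in\Sub(t)$ such that
$u(\alpha)$ vanishes above $w$.

For any $Z\subseteq\Sub(t)$, we define functions $u_Z:[0,1]^n\to[0,1]$ by
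recursion on $u\in\Sub(t)$. If $u\notin Z$, then $u_Z$ is constantly $1$. If
$u\in Z$ is a variable or a constant, then $u_Z$ is the corresponding projection
or constant. If $u\in Z$ is $u'+u''$ or $u'\to u''$, then $u_Z$ is obtained from
$u'_Z$ and $u''_Z$ by the corresponding operation of $\UI$.

\begin{Lemma}\label{lma:pattern}
(i) If $\alpha$ has pattern $Z$ at $w$, then $t(\alpha)(w)=t_Z(\alpha(w))$.\\
(ii) Each $t_Z$ is piecewise linear with integer coefficients and satisfies
$|t_Z(p)-t_Z(q)|\le|t|\max_j|p_j-q_j|$.\\
(iii) If $W$ is a tree with root $w$ and $\alpha_j$ vanishes above $w$, then
changing $\alpha_j(w)$ to any number in $[0,1]$ gives a tuple in $H(W)^n$ with
the same pattern at $w$.
\end{Lemma}
\Proof
For (i), use induction on subterms $u$. If $u\notin Z$, then $u(\alpha)(w)=1$ by
the definition of $H(W)$. If $u=u'\to u''$ belongs to $Z$, then
$u''(\alpha)\le u'(\alpha)$ above $w$, so the second clause in the definition
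of $\to$ applies at $w$. The remaining cases are immediate. Part (ii) follows by
induction, as each operation of $\UI$ is piecewise linear with integer
coefficients and is $1$-Lipschitz in each argument. Part (iii) holds because
the pattern depends only on the restriction of $\alpha$ to $W\setminus\{w\}$.
\Done

\section{Relative Double Negation}\label{sec:rdn}

\subsection{Fixed Elements}

Let $\VH$ be a hoop. We say that $k$ {\em fixes} $x$ if $k\to x=x$. For an ideal
$I$, we write $\Fix(I)$ for the set of elements fixed by every $k\in I$.

\begin{Lemma}\label{lma:fix}
Assume that $k$ fixes $x$.\\
(i) Every $k'\le k$ fixes $x$. If $k''$ fixes $x$, then so does $k+k''$.\\
(ii) If $k\le x\le z$, then $k+z=z$.\\
(iii) $k$ fixes $y\to x$ for every $y$.\\
(iv) If $k$ also fixes $y$, then $k$ fixes $x+y$.\\
In particular, $\Fix(I)$ is the universe of a subhoop for every ideal $I$.
\end{Lemma}
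\Proof
(i): We have $x=k\to x\le k'\to x\le x$ and $(k+k'')\to x=k\to(k''\to x)=x$.

(ii): By (D), $k+x=k+(k\to x)=x$. Add $x\to z$ to both sides and use (D) again.

(iii): We have $k\to(y\to x)=y\to(k\to x)=y\to x$.

(iv): Put $s=x+y$, $z=k\to s$ and $d=z\to s$. Then $z\ge k\to x=x$, and likewise
$z\ge y$. Hence $d\le x\to s\le y$. Also $d\le k$, so $d$ fixes $y$ by (i). Now
(ii), applied to $d\le y\le z$, gives $d+z=z$. But $z\le s$, so $z+d=s$ by (D).
Thus $z=s$.
\Done

\begin{Lemma}\label{lma:retract}
Let $I$ be an ideal. Let $f:H\to H$ satisfy $f(x)\in\Fix(I)$ and
$f(x)\equiv_I x$ for all $x$. Then $f$ is the only such function, and it is an
idempotent endomorphism with kernel $I$ and image $\Fix(I)$. Moreover
$f(x)\le x$, and $f(x)=d\to x$ where $d=f(x)\to x$.
\end{Lemma}
\Proof
If $y\in\Fix(I)$ and $x\equiv_I y$, then $y=(x\to y)\to y\le x$. So $f(x)\le x$,
and each congruence class contains exactly one element of $\Fix(I)$. The
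projection $\VH\to\VH/I$ therefore restricts to an isomorphism on the subhoop
$\Fix(I)$, and $f$ is the projection followed by the inverse of this
isomorphism. Finally, $d\in I$, so $f(x)=d\to f(x)\le d\to x\le f(x)$.
\Done

\begin{Example}
If $e+e=e$, the lemma applies to $I=\{k\mid k\le e\}$ and $f(x)=e\to x$, since
$e$ fixes $e\to x$ and $(e\to x)\to x\le e$. This proves the theorem of
Ferreirim, Veroff and Spinks.
\end{Example}

\subsection{The Homomorphism Theorem}

\begin{Definition}
For an element $a$ of a pocrim, {\em double negation relative to $a$} is the
mapping
\[
\delta_a(x)=(a\to x)+((x\to a)\to a).
\]
We also put $K_a=\{k\mid k\le a\mbox{ and }k\to a=a\}$.
\end{Definition}

If there is a bound, then $1\to x=0$, so $\delta_1(x)=\lnot\lnot x$. In general
neither summand of $\delta_a$ is a homomorphism. In $\UI$, for example, the
summands are $\max(x-a,0)$ and $\min(x,a)$.

\begin{Theorem}\label{thm:main}
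Let $\VH$ be any hoop.
\begin{enumerate}
\item[(i)] For every $a\in H$, $\delta_a$ is an idempotent endomorphism of $\VH$
with kernel $K_a$ and image $\Fix(K_a)$. If $\VH$ is bounded, then
$\delta_a(1)=1$.
\item[(ii)] $\delta_0=\id$, and $\delta_{a+b}=\delta_a\circ\delta_b$ for all
$a,b\in H$. If $a\le c$, then $K_a\subseteq K_c$.
\end{enumerate}
Conversely, a pocrim is a hoop if every $\delta_a$ preserves $\to$ and
$\delta_{a+b}=\delta_a\circ\delta_b$ for all $a$ and $b$.
\end{Theorem}
\Proof
(i): By Lemma~\ref{lma:fix}(ii), $k+a=a$ for $k\in K_a$. So, for $k,k'\in K_a$,
we have $k+k'\le k+k'+a=a$. Together with Lemma~\ref{lma:fix}(i), this shows
that $K_a$ is an ideal. We check the two hypotheses of Lemma~\ref{lma:retract}.

Let $k\in K_a$. Then $k$ fixes $a\to x$, because
$k\to(a\to x)=(k+a)\to x=a\to x$. It fixes $(x\to a)\to a$ by
Lemma~\ref{lma:fix}(iii). By Lemma~\ref{lma:fix}(iv), it fixes their sum. Thus
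$\delta_a(x)\in\Fix(K_a)$.

To see that $\delta_a(x)$ is congruent to $x$, put
\[
n=x\to a,\qquad m=n\to a,\qquad y=\delta_a(x)=(a\to x)+m,\qquad d=y\to x.
\]
As $m\le x$ and $m\le a$, (D) gives $x=m+(m\to x)\ge m+(a\to x)=y$. Hence
$x\to y=0$ and $x=y+d$, and it remains to prove $d\in K_a$.\footnote{For $a=1$
this is the known law $\lnot\lnot(\lnot\lnot x\to x)=0$ of bounded hoops
\cite{CT}, and the calculation is adapted from that case.} First,
\[
d=m\to((a\to x)\to x)\le m\to a=n\le a.
\]
Let $u=d\to a$. Then $u\ge n\to a=m$ and $y\to u=(y+d)\to a=n$. Using (D), then
$m\le y$, then (D) again, we get
\[
u=m+(m\to u)\ge m+(y\to u)=(n\to a)+n=a.
\]
So $u=a$, that is, $d\in K_a$, and Lemma~\ref{lma:retract} applies. In the
bounded case, $\delta_a(1)=(a\to1)+a=1$.

(ii): Clearly $\delta_0=\id$. Let $a\le c$. We have seen that each $k\in K_a$
fixes both $a$ and $a\to c$, so it fixes their sum $c$. Hence
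$K_a\subseteq K_c$.

Now let $c=a+b$. We claim that each $k\in K_c$ is the sum of an element of $K_a$
and an element of $K_b$. Put
\[
b'=a\to c,\qquad a'=b'\to c,\qquad k_1=a'\to k,\qquad k_2=k_1\to k.
\]
Then $b'\le b$ and $a'\le a$, and $k$ fixes $a'$ and $b'$ by
Lemma~\ref{lma:fix}(iii). As $k_1,k_2\le k$, they too fix $a'$ and $b'$.
Moreover $k_1\le a'\to c=b'$ and $k_2\le a'$. So $k_1\in K_{b'}\subseteq K_b$
and $k_2\in K_{a'}\subseteq K_a$. By (D), $k=k_1+k_2$, which proves the claim.

The element $z=\delta_a(\delta_b(x))$ is congruent to $x$ modulo $K_c$, since
$K_c$ contains $K_a$ and $K_b$. It lies in $\Fix(K_a)$. By
Lemma~\ref{lma:retract} it has the form $d\to\delta_b(x)$, so it lies in
$\Fix(K_b)$ by Lemma~\ref{lma:fix}(iii). By the claim and
Lemma~\ref{lma:fix}(i), $z\in\Fix(K_c)$. The uniqueness in
Lemma~\ref{lma:retract} gives $z=\delta_c(x)$.

For the converse we verify (D). Let $a\le x$ and put $b=a\to x$, $c=a+b$ and
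$d=x\to c$. Then $c\ge x$, and we need $d=0$. We have
$b=a\to x\le a\to c\le b$, and $x\to a=c\to a=0$. Hence
$\delta_a(x)=\delta_a(c)=b+a$. As $\delta_a$ preserves $\to$, it follows that
$\delta_a(d)=0$. Therefore
\[
d=(d\to c)\to c\le\delta_c(d)=\delta_b(\delta_a(d))=\delta_b(0)=0.
\]
\Done

\begin{Example}\label{eg:sum}
Consider $\VS\osum\VF$ with $\VS$ Wajsberg. If $a\in S$ and $k\in K_a$, then
$k\in S$ and $k=(a\to k)\to k=(k\to a)\to a=0$. So $\delta_a=\id$ for $a\in S$.
If instead $0\ne a\in F$, then $S\subseteq K_a$, so $\delta_a$ vanishes on $S$.
\end{Example}

\subsection{Application: the Wajsberg replica}

The {\em Wajsberg replica} of a hoop is its quotient by the least congruence
for which the quotient is Wajsberg. An element $u$ is a {\em strong unit} if
every element is bounded by some multiple $ju$. The element $1$ of a bounded
hoop is a strong unit. So is the sum of the generators of a finitely generated
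hoop, since $x\to y\le y$.

\begin{Theorem}\label{thm:replica}
Let $u$ be a strong unit of a hoop $\VH$. Then $\im(\delta_u)$ is Wajsberg, and
$h\circ\delta_u=h$ for every homomorphism $h$ from $\VH$ to a Wajsberg hoop.
Thus the retract $\im(\delta_u)$ is mapped isomorphically onto the Wajsberg
replica by the natural projection.
\end{Theorem}
\Proof
We first show that a hoop is Wajsberg iff $\delta_a=\id$ for all $a$. In a
Wajsberg hoop, $\delta_a(x)=(a\to x)+((a\to x)\to x)=x$ by (D). Conversely,
assume that every $\delta_a$ is the identity and let $m=(y\to x)\to x$. As
$m\le y$ and $m\le x$, we have $m=\delta_y(m)=(m\to y)\to y\le(x\to y)\to y$.
Equality follows by symmetry.

Given $a\in H$, choose $j\ge1$ with $a\le ju$. By Theorem~\ref{thm:main},
$K_a\subseteq K_{ju}=K_u$. Hence
$\delta_{\delta_u(a)}(\delta_u(x))=\delta_u(\delta_a(x))=\delta_u(x)$, and so
$\im(\delta_u)$ is Wajsberg. For $h$ as in the statement,
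$h(\delta_u(x))=\delta_{h(u)}(h(x))=h(x)$.
\Done

The bounded Wajsberg hoops are exactly the involutive hoops, so the case $u=1$
is \cite[Theorem 5.1.1]{AO}. The general case gives Glivenko and Gentzen
translations for the logic without {\it ex falso quodlibet}, and shows that they
coincide.

\begin{Corollary}
Let $t(x_1,\ldots,x_n)$ be a term not containing $1$ and let
$u=x_1+\cdots+x_n$. Every hoop satisfies
$\delta_u(t)=t(\delta_u(x_1),\ldots,\delta_u(x_n))$. The identity $t=0$ holds in
all Wajsberg hoops iff $\delta_u(t)=0$ holds in all hoops.
\end{Corollary}
\Proof
The first claim is Theorem~\ref{thm:main}(i). For ``only if'', apply
Theorem~\ref{thm:replica} to the subhoop generated by the values of the $x_j$.
For ``if'', recall that $\delta_u=\id$ in a Wajsberg hoop.
\Done

\begin{Example}
Without a strong unit, the replica need not be a retract. Let $\VG$ be the free
hoop on $x_1,x_2,\ldots$. Suppose that $\rho$ is an endomorphism of $\VG$ with
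Wajsberg image such that $h\circ\rho=h$ for all homomorphisms $h$ into Wajsberg
hoops. Choose $m\ge1$ such that $\rho(x_1)$ is a term in $x_1,\ldots,x_m$.
Define $g$ from $\VG$ to $\BB\osum\BB=\{0<c<1\}$ by sending $x_1$ to $c$,
$x_{m+1}$ to $1$ and the other generators to $0$. On $x_1,\ldots,x_m$, $g$
agrees with a homomorphism into the Wajsberg hoop $\{0,c\}$, so
$g(\rho(x_1))=c$. Composing $g$ with the quotient by $\{0,c\}$ shows that
$g(\rho(x_{m+1}))=1$. So $g$ maps $\im(\rho)$ onto $\BB\osum\BB$. This is
impossible, as $\BB\osum\BB$ is not Wajsberg.
\end{Example}

\section{Definable Endomorphisms}\label{sec:definable}

Call a term $t(x,y_1,\ldots,y_n)$ {\em endomorphic} for (bounded) hoops if
$x\mapsto t(x,b)$ is an endomorphism of $\VH$ for every (bounded) hoop $\VH$ and
every $b\in H^n$. We will find all such terms by examining how they act on
forest hoops.

\subsection{Kept Points}

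Fix an endomorphic term $t$ in which every $y_j$ occurs. For a point $v$ of a
forest $W$ and $0<r\le1$, let $e_{v,r}$ be the function that is $r$ at $v$, $1$
below $v$ and $0$ elsewhere. Put $e_{v,0}=0$. The mapping $r\mapsto e_{v,r}$
from $\UI$ to $\VH(W)$ preserves $0$, $+$ and $\to$. Given $b\in H(W)^n$, we say
that $v$ is {\em kept} in $(W,b)$ if $t(e_{v,1},b)(v)=1$. This depends only on
$\up v$ and the restriction of $b$ to it.

\begin{Lemma}\label{lma:kept}
Let $f(x)=t(x,b)$. If $v$ is kept, then $f(e_{v,r})=e_{v,r}$ for all $r$.
Otherwise $f(e_{v,r})=0$ for all $r$. The set of kept points is upwards closed
and determines $f$.
\end{Lemma}
\Proof
If $w\not\le v$, then $e_{v,r}$ vanishes on $\up w$, so
$f(e_{v,r})(w)=f(0)(w)=0$. In particular $f(e_{v,r})$ vanishes above $v$. Hence
$g(r)=f(e_{v,r})(v)$ defines a mapping $\UI\to\UI$ that preserves $0$, $+$ and
$\to$. The element $g(1)$ is idempotent, so it is $0$ or $1$.

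Suppose that $g(1)=1$, that is, that $v$ is kept. As $1/j$ is the only solution
of $z=((j-1)z)\to1$, the mapping $g$ is the identity on rationals. Being
monotonic, it is the identity. For $r>0$, the function $f(e_{v,r})$ is therefore
$r$ at $v$, and so is $1$ below $v$. Thus it equals $e_{v,r}$.

Suppose that $g(1)=0$, so that $g=0$. For $w<v$ and $r>0$,
Lemma~\ref{lma:pattern}(i) shows that $f(e_{v,r})(w)$ is one of the finitely
many numbers $t_Z(1,b(w))$. So the homomorphism $r\mapsto f(e_{v,r})$ has finite
image. As $\UI$ is infinite and simple, this homomorphism is zero.

If $w<v$ and $w$ is kept, then $f(e_{v,1})\ge f(e_{w,1})\ne0$, so $v$ is kept.
Finally, every $h\in H(W)$ equals $\sum_v e_{v,h(v)}$, so the kept points
determine $f$.
\Done

Write $Z(b,v)$ for the pattern of $(0,b)$ at $v$. This is also the pattern of
$(e_{v,1},b)$ at $v$. So, with $Z=Z(b,v)$, the number $t_Z(1,b(v))$ is $1$ if
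$v$ is kept and is $0$ if it is not.

\begin{Lemma}\label{lma:graft}
If $v$ is kept in $(W,b)$ and $Z(b,v)\subseteq Z(b',v')$, then $v'$ is kept in
$(W',b')$.
\end{Lemma}
\Proof
We may assume that $W$ and $W'$ are disjoint trees with roots $v$ and $v'$. Let
$Z=Z(b,v)$ and $Z'=Z(b',v')$.

\noindent Case (i): $Z=Z'$. If $y_j\notin Z$, then $b_j(v)=1=b'_j(v')$. By
Lemma~\ref{lma:pattern}(iii), we can therefore move $b(v)$ along the line segment
to $b'(v')$ without changing the pattern. On this segment the continuous
function $p\mapsto t_Z(1,p)$ takes only the values $0$ and $1$, so it is
constant. Hence $v'$ is kept.

\noindent Case (ii): $W'=\{v'\}$. Then $Z'=\Sub(t)$. This is also the pattern at
a maximal point of $W$, and such a point is kept by Lemma~\ref{lma:kept}. Apply
case (i).

\noindent Case (iii): $W'\ne\{v'\}$. By case (i) and
Lemma~\ref{lma:pattern}(iii), we may assume that $b'_j(v')=0$ whenever
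$y_j\in Z'$. All the $b'_j$, and the constants $0$ and $1$, then lie in the
summand $\VF$ of $\VH(W')$ given by (\ref{eq:tree}). The only element of $F$
that vanishes above $v'$ is $0$. So $u(0,b')=0$ for all $u\in Z'$, and in
particular for all $u\in Z$.

Make $W''=W\cup W'$ into a tree by attaching $v'$ as a new immediate successor
of $v$. Let $b''$ agree with $b$ on $W$ and with $b'$ on $W'$. If $b'_j\ne0$,
then $y_j\notin Z$ and so $b_j(v)=1$. Hence $b''\in H(W'')^n$. Both
$W\setminus\{v\}$ and $W'$ are upwards closed in $W''$, so
\[
Z(b'',v)=\{u\in Z\mid u(0,b')=0\}=Z.
\]
By case (i), $v$ is kept in $(W'',b'')$. By Lemma~\ref{lma:kept}, so is $v'$.
Hence $v'$ is kept in $(W',b')$.
\Done

\subsection{The Classification}

\begin{Theorem}\label{thm:class}
A term $t(x,\bar y)$ is endomorphic for (bounded) hoops iff there are terms
$s_1(\bar y),\ldots,s_k(\bar y)$ such that all (bounded) hoops satisfy
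\[
t(x,\bar y)=\delta_{s_1(\bar y)}(x)\sqcup\cdots\sqcup\delta_{s_k(\bar y)}(x).
\]
Here $k\ge1$ in the bounded case. Otherwise $k\ge0$, the empty join being $0$.
\end{Theorem}
\Proof
$\Leftarrow$: Given elements $a_1,\ldots,a_k$ of a hoop, let
$f(x)=\bigsqcup_i\delta_{a_i}(x)$ and $I=\bigcap_iK_{a_i}$. Each
$\delta_{a_i}(x)$ lies in the subhoop $\Fix(I)$, and hence so does $f(x)$. We
have $f(x)\le x$, and $f(x)\to x\le\delta_{a_i}(x)\to x\in K_{a_i}$ for each
$i$. So $f(x)\equiv_I x$, and $f$ is an endomorphism by Lemma~\ref{lma:retract}.
In the bounded case, $f(1)=1$ as $k\ge1$.

\noindent $\Rightarrow$: Discard any $y_j$ that does not occur in $t$. Let
$\mathcal{Z}$ be the set of all patterns $Z(b,v)$ of kept points $v$, for all $W$
and $b$. It is a set of subsets of $\Sub(t)$, so it is finite. In the bounded
case it is not empty, since the point of a one-point forest is kept. Put
\[
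s_Z(\bar y)=\sum_{u\in Z}u(0,\bar y),\qquad
t'(x,\bar y)=\bigsqcup_{Z\in\mathcal{Z}}\delta_{s_Z(\bar y)}(x).
\]
The function $s_Z(b)$ vanishes above $v$ iff $Z\subseteq Z(b,v)$. By
Lemma~\ref{lma:graft}, $t$ keeps $v$ iff this happens for some
$Z\in\mathcal{Z}$. On the other hand, Example~\ref{eg:sum}, applied to
$\VH(\up v)$, shows that $\delta_a(e_{v,1})(v)$ is $1$ if $a$ vanishes above $v$
and is $0$ otherwise. So the endomorphic terms $t$ and $t'$ keep the same points
in every $(W,b)$. By Lemma~\ref{lma:kept} they agree on every $\VH(W)$, and by
Lemma~\ref{lma:complete} they agree on all (bounded) hoops.
\Done

\begin{Remark}
A term without variables is equal to $0$ or $1$. So double negation is the only
endomorphism of bounded hoops, apart from the identity, that is uniformly
definable without parameters.
\end{Remark}

\section{Identities in Hoops}\label{sec:identities}

We now turn to the decision problem. The identity $s=t$ is equivalent to
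$(s\to t)+(t\to s)=0$, so we need only consider identities $t=0$.

\subsection{Identities in arbitrarily many variables}

The reduction below measures the failure of idempotency by $x\to(x+x)$, as in
\cite[Section 4.5]{AO}. The idea of rounding nearly Boolean values goes back to
Mundici's work on {\L}ukasiewicz logic \cite{Mu}.

\begin{Lemma}\label{lma:round}
Let $t(x_1,\ldots,x_n)$ be a term not containing $1$, let $\ell=|t|$ and let
$c=\sum_j(x_j\to(x_j+x_j))$. Then $t=0$ holds in all idempotent hoops iff
$(\ell c)\to t=0$ holds in all hoops.
\end{Lemma}
\Proof
$\Leftarrow$: In an idempotent hoop, $c=0$.

\noindent $\Rightarrow$: By Lemma~\ref{lma:complete}, it is enough to prove the
numerical inequality $t(\alpha)(w)\le\ell\cdot c(\alpha)(w)$ for
$\alpha\in H(W)^n$ and $w\in W$. We may assume that $W=\up w$ and that
$c(\alpha)(w)<1$. Put $p=\alpha(w)$. Each function
$\alpha_j\to(\alpha_j+\alpha_j)$ is less than $1$ at $w$, so it vanishes above
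$w$. It follows that its value at $w$ is $\min(p_j,1-p_j)$ and that $\alpha_j$
takes only the values $0$ and $1$ above $w$.

Obtain $\beta$ from $\alpha$ by replacing each $p_j$ by a nearest
$q_j\in\{0,1\}$. If $p_j$ changes, then $p_j<1$, so $\alpha_j$ vanishes above
$w$. By Lemma~\ref{lma:pattern}(iii), $\beta$ lies in $H(W)^n$ and has the same
pattern $Z$ at $w$ as $\alpha$. The $\{0,1\}$-valued functions form an idempotent
subhoop, so $t(\beta)=0$. Therefore
\[
t(\alpha)(w)=t_Z(p)-t_Z(q)\le\ell\max_j\min(p_j,1-p_j)\le\ell\cdot c(\alpha)(w).
\]
\Done

\begin{Theorem}
The equational theory of (bounded) hoops is PSPACE-complete.
\end{Theorem}
\Proof
Provability in the implicational fragment of intuitionistic logic is PSPACE-hard
\cite{St}. It is the same as validity in idempotent hoops, so
Lemma~\ref{lma:round} gives a polynomial-time reduction to validity in hoops. By
Lemma~\ref{lma:complete}, hoops and bounded hoops satisfy the same identities
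not containing $1$.

The upper bound is known. Commutative, integral, bounded GBL-algebras are the
bounded hoops whose order is a lattice, with both lattice operations in the
signature. Their equational theory is in PSPACE \cite{BM}. Each $\VH(W)$ is such
an algebra, so by Lemma~\ref{lma:complete} they satisfy the same (bounded) hoop
identities as all (bounded) hoops.
\Done

\subsection{Identities in a fixed number of variables}

The method of \cite[Theorem 4.2.1]{AO} reduces an identity to hoops
$\VS\osum\VF$ in which $\VF$ remains to be analysed. Bova and Montagna use trees
whose height is bounded by the length of the identity. A selective filtration,
of the kind familiar for disjunction-free intuitionistic logic, bounds the height
by the number of variables.

\begin{Theorem}\label{thm:small}
Let $t$ have $n$ variables. If $t=0$ fails in some (bounded) hoop, then it fails
in $\VH(T)$ for a tree $T$ in which each point has at most $|t|$ immediate
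successors and each chain has at most $n$ points ($n+1$ in the bounded case).
\end{Theorem}
\Proof
Choose $\alpha\in H(W)^n$ with $t(\alpha)\ne0$. Say that $u\in\Sub(t)$
{\em appears} at $w$ if $u(\alpha)$ is positive at $w$ and vanishes above $w$.
Call $w$ {\em critical} if some subterm appears there.

At a critical point $w$, either some variable appears, or we are in the bounded
case and $w$ is maximal in $W$. Otherwise, after restricting to $\up w$, all
variables and constants would take values in the summand $\VF$ of
(\ref{eq:tree}). All subterms would then do so, and none could appear at $w$. A
variable cannot appear at two distinct comparable points. So a chain of critical
points has at most $n$ members, or $n+1$ in the bounded case.

Choose $w_0$ at which $t$ appears. For each $w$ and each subterm $u$ such that
$u(\alpha)$ does not vanish above $w$, choose $\sigma(w,u)>w$ at which $u$
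appears. Let $T$ consist of the sequences $(w_0,\ldots,w_k)$ in which each
$w_{i+1}$ has the form $\sigma(w_i,u)$, ordered by extension. This tree satisfies
the stated bounds. The mapping $\pi:T\to W$ that takes the last entry is strictly
monotonic, so $\beta=\alpha\circ\pi$ lies in $H(T)^n$.

We prove $u(\beta)=u(\alpha)\circ\pi$ by induction on $u\in\Sub(t)$. Only the
case $u=u'\to u''$ needs attention. Let $\tau\in T$ and $w=\pi(\tau)$. If
$u''(\alpha)\le u'(\alpha)$ above $w$, then $u''(\beta)\le u'(\beta)$ above
$\tau$, and the second clause in the definition of $\to$ gives the same value at
$w$ and at $\tau$. Otherwise $u(\alpha)(w)=1$ and $v=\sigma(w,u)$ is defined. As
$u$ appears at $v$, we have $u''(\alpha)(v)>u'(\alpha)(v)$. Since $v$ is the
image of a successor of $\tau$, it follows that $u(\beta)(\tau)=1$. This
completes the induction, and so $t(\beta)$ is positive at the root.
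\Done

\begin{Theorem}
Validity of $n$-variable identities in (bounded) hoops is decidable in
polynomial time for $n=1$ and is coNP-complete for each fixed $n\ge2$.
\end{Theorem}
\Proof
{\em Membership in coNP.} Guess a tree as in Theorem~\ref{thm:small}. It has at
most $(n+1)|t|^n$ points. Take one real unknown for each pair of a point and a
subterm. The definition of $\VH(T)$ expresses the failure of $t=0$ as a Boolean
combination, of polynomial size, of linear inequalities in these unknowns.
Satisfiability of such formulas is in NP: guess the truth values of the
inequalities and use linear programming.

\smallskip\noindent
{\em One variable.} Suppose that $t(x)=0$ fails and take $w_0$ as in the
preceding proof. Either $w_0$ is maximal or $x$ vanishes above it. So the pattern
at $w_0$ is either $\Sub(t)$ or $\{u\in\Sub(t)\mid u(0)=0\mbox{ in }\BB\}$.
These two patterns occur, with any prescribed value of $x$, at the roots of the
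one-point and two-point trees respectively. Hence $t=0$ is valid iff $t_Z$ is
identically zero for both patterns $Z$. By Lemma~\ref{lma:pattern}(ii), the
linear pieces of $t_Z$ have integer coefficients and slopes of absolute value at
most $|t|$. Its break points are thus rationals with denominator at most $2|t|$.
It suffices to evaluate $t_Z$ at the $O(|t|^2)$ such rationals in $[0,1]$.

\smallskip\noindent
{\em Hardness for two variables.} For $j\ge1$, define terms in $x$ and $y$ by
\[
d_j=((j-1)y)\to(jy),\qquad u_j=d_{j+1}\to d_j,\qquad z=\delta_y(x)\to x.
\]
In $\UI$ with $y=1/k$, the term $d_j$ has value $1/k$ for $j\le k$ and $0$ for
$j>k$. So $u_j\ne0$ iff $j=k$. Let $\phi$ be a propositional formula built from
$p_1,\ldots,p_m$ and $\bot$ using implication. Form $\phi^*$ by substituting $z$
for $\bot$ and $u_j\to z$ for $p_j$. This takes polynomial time. We claim that
$\phi$ is a classical tautology iff $\phi^*=0$ is valid.

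Consider first $\VS\osum\VF$ with $\VS$ Wajsberg, $0\ne x\in S$ and
$0\ne y\in F$. By Example~\ref{eg:sum}, $z=x$. As $u_j\in F$, the value of
$u_j\to z$ is $0$ if $u_j\ne0$ and is $x$ otherwise. On $\{0,x\}$ the operation
$\to$ is classical implication with $x$ as falsehood. So in this situation
\[
\mbox{$\phi^*=0$ iff $\phi$ is true when each $p_j$ is read as ``$u_j\ne0$''.}
\tag{$*$}
\]

Let $\phi$ be a tautology. By Birkhoff's subdirect representation theorem, it is
enough to check $\phi^*=0$ in a subdirectly irreducible hoop generated by $x$
and $y$. Write it as $\VS\osum\VF$ using Theorem~\ref{thm:bf}(i). If $y\in S$,
then $z=0$ by Example~\ref{eg:sum}, and so $\phi^*=0$. If $y\notin S$, then
$x\notin F$, since $\VF$ is a proper subhoop, and $(*)$ applies.

Conversely, let $\phi$ be false when just the $p_j$ with $j\in J$ are true. Take
$\VS=\BB$ with $x$ its non-zero element. Take $\VF=\UI^{J\cup\{m+1\}}$ with $y$
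the element whose $k$-th coordinate is $1/k$. For $j\le m$ we have $u_j\ne0$ iff
$j\in J$. By $(*)$, $\phi^*\ne0$ in the bounded hoop $\VS\osum\VF$.
\Done

\section{Concluding Remarks}

The homomorphism property of double negation turns out to come from (D) alone.
The bound serves only to make the summand $a\to x$ vanish and to supply a strong
unit. Theorems~\ref{thm:main} and~\ref{thm:class} show that neither the class of
pocrims nor the family of terms can be enlarged further.

Our proof of Theorem~\ref{thm:class} uses the connectedness of the unit interval
and the freedom to graft one tree onto another. Subvarieties can have more
endomorphic terms: $y\to x$ is one for idempotent hoops. We leave open the
classification for subvarieties, and the question of what survives when $+$ is
not commutative.

\end{document}
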